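\documentclass[reqno, letterpaper, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sun}{\mathrm{Sun}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Note on a One-Step Proof of the Sunflower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sunflower is a family of sets in which any two members meet in the same set.
Refining work of Alweiss, Lovett, Wu and Zhang and of Rao, in~2020 Bell, Chueluecha and Warnke showed that among any $(Cp\log k)^k$ distinct $k$-element sets there are~$p$ that form a sunflower.
Earlier proofs of this bound shrink the sets over about $\log k$ rounds of random sampling.
We give a self-contained one-page proof without rounds: it colors the ground set once, and then counts one set of pairs in two ways.
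\end{abstract}

\section{Introduction}
We say that $p$ distinct sets form a sunflower with $p$ petals if any two of them meet in the same (possibly empty) set.
Write $\Sun(p,k)$ for the least~$s$ such that every family of~$s$ distinct $k$-element sets includes such a sunflower.
Erd\H{o}s and Rado~\cite{ER} showed in~1960 that $\Sun(p,k)\le (p-1)^k k!+1$, and conjectured an upper bound of the form~$C_p^k$.

In~2019, Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} came close to this conjecture, reducing the base of the exponential to $O(p^3\log k\log\log k)$.
After refinements by Frankston, Kahn, Narayanan and Park~\cite{FKNP} and Rao~\cite{Rao}, the bound $\Sun(p,k)\le (Cp\log k)^k$ was reached by Bell, Chueluecha and Warnke~\cite{BCW}.
The underlying estimate also has proofs by entropy~\cite{Tao,Hu} and by second moments~\cite{MNSZ}.
The simplest proofs that we know are those of Rao~\cite{RaoSoil,RaoStory} and of Tran and Vu~\cite{TV}, which count minimal fragments in the manner of Park and Pham~\cite{PP}.
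(The title of a recent preprint~\cite{OpenAI} announces an exponential bound. We have not been able to consult it, and make no use of~it.)

This note gives a simpler proof of the main theorem of~\cite{BCW}, in the following explicit form.
\begin{theorem}\label{thm:main}
For all integers $p\ge 2$ and $k\ge 1$ we have $\Sun(p,k)\le \bigl(8p\log_2(2k)\bigr)^k$.
In particular, $\Sun(p,k)\le(16p\log_2 k)^k$ for all $p,k\ge 2$.
\end{theorem}
As in~\cite{ALWZ,Rao,BCW}, it suffices to treat families that are \emph{$r$-spread}, meaning that each non-empty set~$T$ lies in at most $r^{k-|T|}$ of their members.
\begin{lemma}\label{lem:main}
Let $p\ge2$ and $k\ge1$ be integers, and put $L=\lfloor\log_2 k\rfloor+1$ and $r=8pL$.
Every finite $r$-spread family~$\cS$ of $k$-element sets with $|\cS|\ge r^k$ has~$p$ pairwise disjoint members.
\end{lemma}
To deduce Theorem~\ref{thm:main}, we show by induction on~$k$ that any family of $r^k$ sets of size~$k$ includes a sunflower with $p$ petals.
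If the family is $r$-spread, then Lemma~\ref{lem:main} applies.
If not, then some non-empty~$T$ lies in more than $r^{k-|T|}$ members, which forces $|T|<k$.
We remove~$T$ from these members, find a sunflower by induction (as~$r$ is non-decreasing in~$k$), and put~$T$ back.

The earlier proofs of Lemma~\ref{lem:main} expose a random set in $\Theta(\log k)$ rounds.
Each round typically replaces the current sets by fragments that are a constant factor smaller, so a modified family or distribution must be passed from round to round, and the losses must be controlled.
We instead attach to each coloring~$\chi$ of the ground set one set~$B(\chi)$, which depends on nothing but~$\chi$.
This set serves all scales at once, and the logarithm enters only because~$k$ cannot be halved~$L$ times without dropping below~$1$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Suppose that~$\cS$ has no~$p$ pairwise disjoint members.
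Let~$X$ be the union of its members, and set $N=2pL=r/4$.
A \emph{coloring} is any map $\chi:X\to\{0,\ldots,N-1\}$.
We call it \emph{bad} if every member of~$\cS$ has an element of color at least~$L$.

\smallskip\noindent
\emph{Step 1: More than half of all colorings are bad.}
Cut the colors into $2p$ intervals of length~$L$.
In any coloring, fewer than~$p$ of the intervals contain all the colors of some member of~$\cS$, since members colored from different intervals are disjoint.
By symmetry, the interval $\{0,\ldots,L-1\}$ does so in fewer than half of all colorings.

\smallskip\noindent
\emph{Step 2: Recoloring.}
Given a coloring~$\chi$, the \emph{top} of a member of~$\cS$ is the set of its elements of largest color, and its \emph{cost} is the pair (largest color, size of the top).
We compare costs lexicographically.
Let $A(\chi)$ be the cheapest member, with ties broken by a fixed order on~$\cS$, and let $B(\chi)$ be its top.
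Raising colors never lowers a cost, so
\begin{equation}\label{eq:raise}
\text{raising colors outside $A(\chi)$ changes neither $A(\chi)$ nor $B(\chi)$.}
\end{equation}
We claim that for every bad coloring~$\chi$ and every $S\in\cS$, we can recolor some set $T\subseteq S$ to obtain a coloring~$\psi$ with
\begin{equation}\label{eq:half}
T\subseteq B(\psi)\qquad\text{and}\qquad |T|>|B(\psi)|/2 .
\end{equation}

For $0\le i\le L$, define~$\chi_i$ from~$\chi$ by lowering to~$i$ the color of each $x\in S$ with $\chi(x)>i$.
Write $A_i=A(\chi_i)$ and $B_i=B(\chi_i)$.
Under~$\chi_i$ the largest color on~$A_i$ is exactly~$i$: it is at most~$i$ because~$A_i$ costs no more than~$S$, and at least~$i$ because~$\chi$ is bad.
Hence
\[
T_i=\{x\in A_i:\chi(x)>i\}
\]
is precisely the set of lowered elements of~$A_i$, and $T_i\subseteq S\cap B_i$.
For $i<L$ the set~$T_i$ is non-empty, as~$\chi$ is bad.
So under~$\chi_{i+1}$ the member~$A_i$ has cost $(i+1,|T_i|)$, while the least cost is $(i+1,|B_{i+1}|)$. Thus
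\begin{equation}\label{eq:chain}
|B_{i+1}|\le |T_i| .
\end{equation}
If $|T_i|\le |B_i|/2$ held for all $i<L$, then~\eqref{eq:chain} would give $1\le |B_L|\le k/2^L<1$.
So we can fix $i<L$ with $|T_i|>|B_i|/2$.
Let $T=T_i$, and obtain~$\psi$ from~$\chi$ by giving color~$i$ to the elements of~$T$.
Then~$\psi$ arises from~$\chi_i$ by raising colors outside~$A_i$ back to their original values.
By~\eqref{eq:raise} we have $B(\psi)=B_i$, which proves the claim.

\smallskip\noindent
\emph{Step 3: Counting.}
By Step~1 there are more than $N^{|X|}r^k/2$ pairs $(\chi,S)$ with~$\chi$ bad and $S\in\cS$.
By Step~2, each of them can be specified by naming in turn a coloring~$\psi$, a set~$T$ satisfying~\eqref{eq:half}, the colors of~$\chi$ on~$T$, and a member $S\supseteq T$.
Fix~$\psi$, and write $b=|B(\psi)|$.
There are at most~$2^b$ choices for~$T$, each with $|T|\ge (b+1)/2$.
Since~$\cS$ is $r$-spread, the last two items can then be chosen in at most
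\[
N^{|T|}\,r^{k-|T|}=4^{-|T|}\,r^k\le 2^{-b-1}\,r^k
\]
ways. So there are at most $N^{|X|}r^k/2$ pairs, a contradiction.
\end{proof}

\section{Remarks}
Step~1 is the trick of~\cite{BCW} of using~$2p$ classes rather than~$p$.
Step~3 is an encoding argument of the kind introduced in~\cite{ALWZ} and sharpened in~\cite{FKNP,PP}: one moves part of~$S$ into the random set, and recovers that part as a subset of a canonical member.
The sets~$T_i$ play the role of the minimum fragments of~\cite{PP}, and the halving of sizes is common to all of these papers.
What we believe to be new is Step~2.
Earlier counting proofs choose the canonical member from a family that depends on the current round, whereas~$A(\psi)$ is always chosen from~$\cS$ by the same rule.
This removes the intermediate families, the error estimate for each round, and the sum or induction over rounds.

The proof of Theorem~\ref{thm:main} is complete at this point, but we close by noting that the shortcut costs no generality.
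Let~$X_\delta$ be the random set that retains each element of~$X$ independently with probability~$\delta$.
The appendix recovers the estimate for~$X_\delta$ quoted in~\cite[Theorem~3]{BCW}, in which the factor $\log k$ is unavoidable by~\cite[Lemma~4]{BCW}.
Step~2 also yields the Kahn--Kalai conjecture, first proved in~\cite{PP}, in the following form (see~\cite{TV,PV} for comparable constants).
Here~$\cG$ \emph{covers}~$\cS$ if each member of~$\cS$ contains a member of~$\cG$.
\begin{theorem}\label{thm:KK}
Let~$\cS$ be a non-empty family of non-empty subsets of a finite set~$X$, each of size at most~$k$.
Let $N>L=\lfloor\log_2k\rfloor+1$ be an integer, and put $q=1/(4N)$.
If $\sum_{T\in\cG}q^{|T|}\ge 1/2$ for every~$\cG$ that covers~$\cS$, then $\Pr(\exists S\in\cS: S\subseteq X_{4qL})\ge 1/2$.
\end{theorem}
\begin{proof}
For a coloring~$\chi$, let $\cG(\chi)$ consist of all sets~$T$ that can be recolored to give a coloring~$\psi$ satisfying~\eqref{eq:half}.
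Step~2 uses only that $N>L$ and that all members have size between~$1$ and~$k$, so $\cG(\chi)$ covers~$\cS$ whenever~$\chi$ is bad.
A set of size~$b$ has at most $2^{b-1}$ subsets of size greater than~$b/2$. Counting as in Step~3 therefore gives
\[
\sum_\chi\sum_{T\in\cG(\chi)}q^{|T|}\;\le\;\sum_\psi\ \sum_{T\text{ as in }\eqref{eq:half}}(Nq)^{|T|}\;\le\; N^{|X|}/4 ,
\]
so at most half of all colorings are bad.
In a uniformly random coloring, the elements of color less than~$L$ are distributed as $X_{L/N}=X_{4qL}$.
\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{BCW}
T.~Bell, S.~Chueluecha, and L.~Warnke, \emph{Note on sunflowers}, Discrete Math. \textbf{344} (2021), 112367.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

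\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

\bibitem{Hu}
L.~Hu, \emph{Entropy estimation via two chains: streamlining the proof of the sunflower lemma}, Theory Dish blog post.

\bibitem{MNSZ}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

\bibitem{OpenAI}
OpenAI, \emph{An exponential bound for sunflowers}, preprint, November~24, 2026, \url{https://github.com/openai/math}.

\bibitem{PV}
B.~Park and J.~Vondr\'ak, \emph{A simple proof of the non-uniform Kahn--Kalai conjecture}, arXiv:2306.12576.

\bibitem{PP}
J.~Park and H.~T. Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

\bibitem{Rao}
A.~Rao, \emph{Coding for sunflowers}, Discrete Anal. (2020), Paper No.~2.

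\bibitem{RaoSoil}
A.~Rao, \emph{Sunflowers: from soil to oil}, Bull. Amer. Math. Soc. \textbf{60} (2023), 29--38.

\bibitem{RaoStory}
A.~Rao, \emph{The story of sunflowers}, arXiv:2509.14790.

\bibitem{Tao}
T.~Tao, \emph{The sunflower lemma via Shannon entropy}, blog post, July~20, 2020.

\bibitem{TV}
P.~Tran and V.~Vu, \emph{A short proof of Kahn--Kalai conjecture}, arXiv:2303.02144.

\end{thebibliography}
}

\appendix
\section*{Appendix: Small failure probability}
The estimate below is not needed for Theorem~\ref{thm:main}.
It implies~\cite[Theorem~3]{BCW}, which goes back to~\cite{Rao,Tao}, since its lower bound on~$r$ is $O(\delta^{-1}\log(k/\eps))$.
\begin{theorem}\label{thm:eps}
Let $k\ge1$ and $0<\delta,\eps\le 1/2$. Put $L=\lfloor\log_2k\rfloor+1$, $h=L+\lceil\log_2(1/\eps)\rceil$ and $N=\lceil h/\delta\rceil$, and let $r\ge 64N$.
If~$\cS$ is an $r$-spread family of at least~$r^k$ subsets of a finite set~$X$, each of size~$k$, then $\Pr(\exists S\in\cS:S\subseteq X_\delta)>1-\eps$.
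\end{theorem}
\begin{proof}
Call a coloring $\chi:X\to\{0,\ldots,N-1\}$ \emph{$j$-bad} if every member of~$\cS$ has an element of color at least~$j$, and let~$u_j$ be the proportion of such colorings.
Since $h/N\le\delta$, it suffices to show that $u_h<2^{L-h}$.
We have $u_j\le1\le 2^{L-j}$ for $j\le L$, and we prove $u_j<2^{L-j}$ for $L<j\le h$ by induction.

Given a $j$-bad coloring~$\chi$ and $S\in\cS$, run Step~2 with $j-L\le i\le j$ in place of $0\le i\le L$, and choose the \emph{largest} $i<j$ with $|T_i|>|B_i|/2$.
Write $i=j-m$, where $1\le m\le L$.
By~\eqref{eq:chain} and the maximality of~$i$, we have $|B_i|\ge|B_{i+1}|\ge 2^{m-1}\ge m$.
So the resulting coloring~$\psi$ satisfies $b=|B(\psi)|\ge m$, and it is $(j-m)$-bad because its cheapest member has largest color~$i$.
As in Step~3, each choice of~$m$ and~$\psi$ accounts for at most $2^b\,64^{-b/2}\,r^k\le 4^{-m}|\cS|$ pairs $(\chi,S)$. Consequently
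\[
u_j\le\sum_{m=1}^{L}4^{-m}u_{j-m}\le 2^{L-j}\sum_{m=1}^{L}2^{-m}<2^{L-j}. \qedhere
\]
\end{proof}

\end{document}
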